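# Weyl's Character Formula for $SU(n)$: The Generating Function Approach and Its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A generating function for the Wigner $D$-matrix elements of $SU(n)$ in the Gelfand–Tsetlin basis is constructed for every $n$, and Weyl's character formula is derived from it by Schwinger's technique. The construction uses $(n^3+2n)/3$ integrations. We prove that the leading term $n^3/3$ cannot be lowered, and that a closed form of the kind known for $SU(2)$ and $SU(3)$ exists only for $n\le 3$, however the basis is normalized.

## 1. Introduction

Schwinger [1] obtained the characters of $SU(2)$ from a generating function for its matrix elements. Prakash [2,3] did the same for $SU(3)$, using the calculus of [4], with a generating function that is a rational function times the exponential of a rational function. He expected the method to extend to higher groups. This paper determines how far it does. There are three results, all concerning the Gelfand–Tsetlin basis.

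**A.** For every $n$, the $D$-matrix elements are generated by an explicit integral of dimension $(n^3+2n)/3$, with explicit normalizations. Its trace gives Weyl's formula.

**B.** The generating function can be normalized to a finite sum $\sum R_ie^{Q_i}$, with $R_i,Q_i$ rational, if and only if $n\le3$. For $n\ge8$ this is impossible even with algebraic $R_i,Q_i$.

**C.** The least dimension $m(n)$ of an Euler-type integral for the $D$-matrix elements, over all normalizations, satisfies
$$\frac{n^3}{3}-3n^2<m(n)\le\frac{n^3+2n}{3}.$$

Weyl's formula is classical, and multiple-sum formulas for the matrix elements go back to Gelfand and Graev [5]. Louck [6] and Henrich [7] developed branching kernels made of minors, which are recalled in [8]. Iterating such a kernel as an integral over matrices of every size costs about $2n^3/3$ integrations. The new step in A is to perform two branchings with one integration. Recursive integrals for the principal series are given in [9]. Hage-Hassan [8] proposed a single exponential of minors as the generating function of the basis for all $n$, but its coefficients cease to be Gelfand–Tsetlin vectors at $n=4$ (compare [10, §7]).

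We know of no earlier result like B or C. Their proofs use two existing ideas. Harder and Kramer-Miller [11] bounded the number of variables in a diagonal by local monodromy, and van Hoeij [12] introduced the valuation growth of a recurrence. Combining the two lets us eliminate an unknown normalization.

Section 2 collects earlier results and section 3 computes normalizations. Sections 4 and 5 establish A, section 6 establishes B, and section 7 establishes C. Section 8 is a discussion. The appendix proves two facts about power series.

## 2. Overview of earlier results

The facts in this section are standard; see [6] and [13, §2].

### 2.1 Labels for the basis states

We label polynomial irreducible representations (IRs) of $U(n)$ by partitions $\lambda=(\lambda_1,\dots,\lambda_n)$, and write $d_\lambda$ for the dimension. Those with $\lambda_n=0$ give each IR of $SU(n)$ once. On restriction to $U(n-1)$, the IR $\lambda$ contains once each $\mu$ with $\lambda_j\ge\mu_j\ge\lambda_{j+1}$. We then write $\mu\prec\lambda$.

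A pattern is a chain $\Lambda=(\lambda^1\prec\dots\prec\lambda^n=\lambda)$. Put
$$a_{kj}=\lambda^k_j-\lambda^{k-1}_j,\qquad b_{kj}=\lambda^{k-1}_j-\lambda^k_{j+1}\qquad(j<k),\qquad a_{kk}=\lambda^k_k .$$
The numbers $a_{kj},b_{kj}$ with $j<k$ are the *gaps* of $\Lambda$. For $n=3$ they are the labels $P,Q,R,S,U,V$ of [2].

### 2.2 Explicit realization of the basis states

Let $\Delta_I(Z)$ be the minor of an $n\times n$ matrix $Z$ on the rows $I$ and the first $|I|$ columns. The IR $V_\lambda$ is spanned by the products of minors with $\lambda_j-\lambda_{j+1}$ factors of size $j$, where $\lambda_{n+1}=0$. The action is $(Af)(Z)=f(A^TZ)$.

Give the highest vector $v_\lambda=\prod_j\Delta_{1\dots j}^{\lambda_j-\lambda_{j+1}}$ norm one. With normalized Haar measure,
$$f(Z)=\langle \bar Zv_\lambda,f\rangle,\qquad \int_{U(n)}\overline{f(Z)}\,h(Z)\,dZ=\frac{\langle f,h\rangle}{d_\lambda},\tag{2.1}$$
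and different IRs are orthogonal.

For $\mu\prec\lambda$, with $\mu_n=0$, the $U(n-1)$-highest vector of weight $\mu$ is
$$\eta_{\lambda\mu}=\prod_{j\le n}\Delta_{1\dots j-1,n}^{\lambda_j-\mu_j}\prod_{j<n}\Delta_{1\dots j}^{\mu_j-\lambda_{j+1}} .\tag{2.2}$$
Let $\iota_{\lambda\mu}:V_\mu\to V_\lambda$ be the $U(n-1)$-map sending $v_\mu$ to $\eta_{\lambda\mu}$, and put $\nu_{\lambda\mu}=\|\eta_{\lambda\mu}\|^2$. If $\Lambda^-$ is $\Lambda$ without its top row, the orthonormal basis is given recursively by
$$|\Lambda\rangle=\nu_{\lambda\mu}^{-1/2}\,\iota_{\lambda\mu}|\Lambda^-\rangle,\qquad\mu=\lambda^{n-1}.\tag{2.3}$$

### 2.3 Notation

We write $D^\lambda_{\Lambda'\Lambda}(A)=\langle\Lambda'|A|\Lambda\rangle$ and $\nu_k=\nu_{\lambda^k\lambda^{k-1}}$, with $\nu_0=\nu_1=1$. A smaller matrix is always placed in the upper left corner and completed by the identity. The matrix units are $E_{ij}$, and
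$$J_k=1+\sum_{i<k}E_{ki},\qquad F_k=\prod_{i<k}\frac{E_{ki}^{\,a_{ki}}}{a_{ki}!}.$$

## 3. Computation of the normalizations

**(i) Two pairings.** Eq. (2.2) gives $\eta_{\lambda\mu}(1+\sum_{i<n} s_iE_{ni})=\prod_{i<n} s_i^{\lambda_i-\mu_i}$. Use (2.1), and either set all $s_i=1$ or take a coefficient. This gives
$$\langle\eta_{\lambda\mu},J_nv_\lambda\rangle=1,\qquad\langle\eta_{\lambda\mu},F_nv_\lambda\rangle=1.\tag{3.1}$$

**(ii) The norm.** Put $L_i=\lambda_i-i$ and $M_i=\mu_i-i$. Then
$$\nu_{\lambda\mu}=\prod_{1\le i\le j<n}\frac{(L_i-M_j)!\,(M_i-L_{j+1}-1)!}{(M_i-M_j)!\,(L_i-L_{j+1}-1)!}.\tag{3.2}$$
This norm is known [6,7]. We derive it to fix conventions.

By [13, Proposition 2.4 and Lemma 2.6], the vector $\xi=z_{n1}^{a_{n1}}\cdots z_{n,n-1}^{a_{n,n-1}}v_\lambda$ is proportional to $\eta_{\lambda\mu}$, and
$$\|\xi\|^2=\alpha\prod_{i<j\le n}\frac{(L_i-L_j-1)!}{(M_i-L_j-1)!},\qquad \alpha=\prod_{i\le j<n}\frac{(L_i-M_j)!}{(M_i-M_j)!}.$$
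Here the lowering operator $z_{ni}$ equals $E_{ni}\prod_{i<j<n}(E_{ii}-E_{jj}+j-i)$ plus terms whose left factor is $E_{ri}$ with $i<r<n$. Such a factor commutes with $E_{n1},\dots,E_{ni}$, and its adjoint kills $\eta_{\lambda\mu}$. So these terms do not contribute to $\langle\eta_{\lambda\mu},\xi\rangle$, which by (3.1) equals $\alpha$. Hence $\nu_{\lambda\mu}=\alpha^2/\|\xi\|^2$, which is (3.2).

**(iii) Two overlaps.** Let $v^+_\Lambda=F_2F_3\cdots F_nv_\lambda$. Let $v^-_\Lambda=\prod_I\Delta_I$, where $I$ runs over the columns of the semistandard tableau of $\Lambda$. We show that
$$|\langle\Lambda|v^\pm_\Lambda\rangle|^2=\Pi(\Lambda)^{\mp1},\qquad \Pi(\Lambda)=\prod_{k=2}^n\nu_k.\tag{3.3}$$

Let $P$ be the orthogonal projection onto $\iota_{\lambda\mu}V_\mu$, where $\mu=\lambda^{n-1}$. The vector $F_nv_\lambda$ has $U(n-1)$-weight $\mu$, so (3.1) gives $PF_nv_\lambda=\eta_{\lambda\mu}/\nu_n$. The other $F_k$ commute with $P$. Therefore $Pv^+_\Lambda=\nu_n^{-1}\iota_{\lambda\mu}v^+_{\Lambda^-}$.

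For $v^-_\Lambda$, consider the tensor product over the columns $I$ of the exterior powers $\bigwedge^{|I\setminus\{n\}|}\mathbb C^{n-1}$. It contains $V_\mu$ once, as its highest component. There are two $U(n-1)$-maps from it to $\iota_{\lambda\mu}V_\mu$:

- restore the index $n$ in the columns that had it, multiply the minors, and apply $P$;
- multiply the minors in $V_\mu$ and apply $\iota_{\lambda\mu}$.

Both send the highest vector to $\eta_{\lambda\mu}$, so they coincide. Therefore $Pv^-_\Lambda=\iota_{\lambda\mu}v^-_{\Lambda^-}$. Eq. (3.3) now follows from (2.3) by induction.

## 4. Generating function for the Wigner $D$-matrix elements of $SU(n)$

**(i) Two branchings with one integration.** Let $\mu\prec\lambda$ label IRs of $U(k-1)$ and $U(k)$, and let $f$ lie in the IR $V_\kappa$ of $U(k-2)$. Then
$$\int_{U(k-2)}\eta_{\lambda\mu}(J_{k-1}^Tu^\dagger Z)\,f(u)\,du=\frac{(\iota_{\lambda\mu}\iota_{\mu\kappa}f)(Z)}{d_\kappa\,\nu_{\mu\kappa}}\tag{4.1}$$
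if $\kappa\prec\mu$, and the integral vanishes otherwise.

To prove this, note that the first factor is the value at $Z$ of $\iota_{\lambda\mu}(\bar uw)$, where $w=J_{k-1}v_\mu$. The second factor is $\langle\bar uv_\kappa,f\rangle$. Schur orthogonality gives
$$\int \bar uw\,\langle\bar uv_\kappa,f\rangle\,du=\frac{\langle\eta_{\mu\kappa},w\rangle}{d_\kappa\nu_{\mu\kappa}}\;\iota_{\mu\kappa}f$$
when $V_\kappa$ occurs in $V_\mu$, and zero otherwise. The numerator equals $1$ by (3.1).

**(ii) Generating function for the basis states.** Put
$$S_k(Z)=\sum_{j\le k}x_{kj}\,\Delta_{1\dots j-1,k}(Z)+\sum_{j<k}y_{kj}\,\Delta_{1\dots j}(Z).$$
By (2.2), in multi-index notation,
$$e^{S_k}=\sum_{\mu\prec\lambda}\frac{x_k^{a_k}y_k^{b_k}}{a_k!\,b_k!}\,\eta_{\lambda\mu}.$$
Define $g_1=e^{S_1}$, $g_2=e^{S_2}$ and
$$g_k(Z)=\int_{U(k-2)}\exp S_k(J_{k-1}^Tu^\dagger Z)\;g_{k-2}(u)\,du .\tag{4.2}$$

The series converge uniformly on compact sets, so we may apply (4.1) term by term. With (2.3), induction gives
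$$g_n=\sum_\Lambda\mathcal N(\Lambda)^{1/2}\,t^\Lambda\,|\Lambda\rangle,$$
$$t^\Lambda=\prod_kx_k^{a_k}y_k^{b_k},\qquad\mathcal N(\Lambda)=\prod_k\frac{\nu_k}{\nu_{k-1}\,(d_{\lambda^{k-2}}\,a_k!\,b_k!)^2}.\tag{4.3}$$
Both products run over the positive values $k=n,n-2,\dots$, and $d_{\lambda^{k-2}}=1$ for $k\le2$. The exponents $a_k,b_k$ determine rows $k$ and $k-1$. So the monomial $t^\Lambda$ determines $\Lambda$, and there are exactly as many variables as labels.

For $n=3$ and $x_{33}=0$, the exponent in (4.2) is
$$y_{31}(\bar u\Delta_1+\Delta_2)+x_{32}(\bar u\Delta_{13}+\Delta_{23})+x_{31}\Delta_3+y_{32}\bar u\Delta_{12}.$$
Up to renaming, this is the exponent of [2,4], and the $u$-integration extracts its Taylor coefficients.

**(iii) Generating function for the matrix elements.** Take a second set $t'$ of real variables. By (2.1),
$$\boxed{\;\mathcal G_n(A)=\int_{U(n)}\overline{g_n(t';Z)}\;g_n(t;A^TZ)\,dZ=\sum_{\Lambda',\Lambda}\frac{\sqrt{\mathcal N(\Lambda')\mathcal N(\Lambda)}}{d_\lambda}\,D^\lambda_{\Lambda'\Lambda}(A)\,t'^{\Lambda'}t^\Lambda\;}\tag{4.4}$$
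The sum is over pairs of patterns with the same top row $\lambda$. Setting $x_{nn}=0$ selects the IRs of $SU(n)$.

Since $(n-2)^2+(n-4)^2+\dots=\binom n3$, the total dimension of the integration is
$$n^2+2\binom n3=\frac{n^3+2n}{3}.\tag{4.5}$$

## 5. Weyl's character formula for $SU(n)$

Following Schwinger, we replace the primed variables by derivatives. In (4.4), replace $t'^{\Lambda'}$ by $w^\lambda d_\lambda/\mathcal N(\Lambda')$ times the derivative at $t=0$ that extracts the coefficient of $t^{\Lambda'}$. The result is the character generator $\sum_\lambda w^\lambda\chi_\lambda(A)$.

To evaluate it, take $A=\mathrm{diag}(\epsilon_1,\dots,\epsilon_n)$, and let $A'$ be its upper left block of size $n-2$. In the integral (4.2) for $g_n(AZ)$, substitute $u\to A'u/\epsilon_{n-1}$. Then $u^\dagger A$ becomes $Bu^\dagger$, where $B=\mathrm{diag}(\epsilon_{n-1},\dots,\epsilon_{n-1},\epsilon_n)$.

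The matrix $B$ commutes with $J_{n-1}^T$, so it is absorbed by the rescaling
$$x_{nj}\to\epsilon_{n-1}^{j-1}\epsilon_n\,x_{nj},\qquad y_{nj}\to\epsilon_{n-1}^{j}\,y_{nj}.$$
The argument of $g_{n-2}$ has become $A'u/\epsilon_{n-1}$. By induction, $A$ multiplies the term $t^\Lambda$ by $\prod_k\epsilon_k^{|\lambda^k|-|\lambda^{k-1}|}$. Hence
$$\chi_\lambda(\epsilon_1,\dots,\epsilon_n)=\sum_{\mu\prec\lambda}\epsilon_n^{|\lambda|-|\mu|}\,\chi_\mu(\epsilon_1,\dots,\epsilon_{n-1}).\tag{5.1}$$
For $n=3$ this is the branching sum at which [2] arrives.

The remaining summation is classical. By homogeneity take $\epsilon_n=1$. In $\det(\epsilon_i^{\lambda_j+n-j})$, subtract from each column the next one. The last row becomes $(0,\dots,0,1)$, and for $i,j<n$ the entries become
$$(\epsilon_i-1)\sum_{\mu_j=\lambda_{j+1}}^{\lambda_j}\epsilon_i^{\mu_j+n-1-j}.$$
Dividing by the case $\lambda=0$ shows that the ratio of determinants satisfies (5.1). It also agrees with $\chi_\lambda$ for $n=1$. Therefore
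$$\chi_\lambda(A)=\frac{\det(\epsilon_i^{\lambda_j+n-j})}{\det(\epsilon_i^{n-j})},$$
which completes the proof of A.

## 6. Closed forms for the generating function

**(i) Statement.** Choose arbitrary nonzero constants $c(\Lambda',\Lambda)$. They need not factor or be products of factorials. As in [1,2], attach a variable to each gap of $\Lambda$ and of $\Lambda'$, and for $A\in SU(n)$ form
$$\mathcal F_A=\sum_{\lambda_n=0}c(\Lambda',\Lambda)\,D^\lambda_{\Lambda'\Lambda}(A)\prod(\text{variable})^{\text{gap}}.$$

Call a convergent power series *closed* if it equals a finite sum $\sum R_ie^{Q_i}$ with $R_i,Q_i$ rational functions. Call it *elementary* if algebraic $R_i,Q_i$ are allowed. For $n=2,3$, the functions of [1,2] are closed. We prove the following.

> For $n\ge4$, no choice of $c$ makes $\mathcal F_A$ closed for all $A$. For $n\ge8$, no choice makes it elementary for all $A$.

Both classes are preserved when a variable is given a generic value. They are also preserved when a variable is set to zero. To see this, expand $R_i,Q_i$ in possibly fractional powers of that variable, and group the terms by the polar part of $Q_i$. Exponentials of distinct polar parts are linearly independent over such series. So only the group with no polar part survives, and its constant term lies in the same class.

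**(ii) Two facts about series.** Let $f=\sum f_Nt^N$. Its *index* $\operatorname{ind}f$ is the least integer $j\ge0$ with the following property. Some nonzero differential operator with polynomial coefficients kills $f$, and all its nonzero formal solutions in
$$t^{1/2}\mathbb C((t))[\log t]\quad\text{and}\quad t^{1/2}\mathbb C((1/t))[\log t]$$
have degree less than $j$ in $\log t$.

Suppose $h_N\ne0$ and $h_{N+1}/h_N$ is a rational function of $N$. Let $K(h)$ be the number of zeros minus the number of poles of this function in $\frac12+\mathbb Z$. Then $K$ is additive on products, and it vanishes on geometric and rational sequences. For integers $q\ge1$ and $\beta$,
$$K\big((qN+\beta)!\big)=\begin{cases}1,&q\text{ even},\\0,&q\text{ odd}.\end{cases}\tag{6.1}$$

The appendix proves the following.

**Fact 1.** A closed series has index $0$, and an elementary series has index at most $1$. If $f_N=\int_\Gamma R^N\omega$, then $\operatorname{ind}f\le m+1$. Here $\Gamma$ is a compact $m$-cycle in a smooth quasi-projective complex variety of dimension $m$, on which the function $R$ and the $m$-form $\omega$ are regular.

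**Fact 2.** If all $f_N\neq0$ and $\tilde f=\sum h_Nf_Nt^N$, then
$$|K(h)|\le\operatorname{ind}f+\operatorname{ind}\tilde f.$$

**(iii) Two matrix elements of $SU(4)$.** Let $\sigma_i$ be the transposition matrix $(i,i+1)$. Let $D_{pq}$ be the diagonal matrix element for the pattern with rows
$$(p+q,q,q,0),\quad(p+q,q,0),\quad(q,q),\quad(q).$$
Up to a power of the determinant, this IR consists of the harmonic polynomials on $\mathbb C^4$ of degree $p$ in $z$ and degree $q$ in $\bar z$. The basis state is the one that is independent of $z_4$ and invariant under $U(2)$:
$$\xi=\sum_j\frac{(-1)^j}{j+1}\binom pj\binom qj\,z_3^{p-j}\bar z_3^{\,q-j}\,(|z_1|^2+|z_2|^2)^j .$$

On the $U(3)$-module generated by $\xi$, evaluation at $e_3$ is a $U(2)$-invariant functional. It is therefore proportional to $\langle\xi,\cdot\rangle$. Since $\xi(e_3)=1$, the diagonal element of $\sigma_2$ is $\xi(e_2)=(-1)^p\delta_{pq}/(p+1)$.

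For $\sigma_3$, use the invariant product in which the monomials are orthogonal and $\|z^\alpha\bar z^\beta\|^2=\alpha!\beta!$. In it, $(|z_1|^2+|z_2|^2)^j$ has squared norm $j!(j+1)!$. So the $j$-th term of $\xi$ has squared norm $p!q!\binom pj\binom qj/(j+1)$.

Only a term free of $z_3$ and $\bar z_3$ contributes to $\langle\xi,\sigma_3\xi\rangle$, which forces $j=p=q$. Also $\sum_j\binom pj^2/(j+1)=\binom{2p+1}p/(p+1)$. Restoring the factor $\det^q$, we obtain
$$D_{pq}(\sigma_2)=\frac{\delta_{pq}}{p+1},\qquad D_{pq}(\sigma_3)=\frac{(-1)^p\,\delta_{pq}}{\binom{2p+1}{p}}.\tag{6.2}$$

**(iv) Higher groups.** For $n\ge2r+2$, consider the pattern whose rows $2i+1$ and $2i+2$ are
$$((p+q)^i,\,q,\,0^i),\qquad((p+q)^i,\,q,\,q,\,0^i)\qquad(0\le i\le r).$$
Exponents denote repetition, and higher rows are obtained by appending zeros. The first formula in (6.2) is unchanged.

The $U(2)$ acting on the coordinates $k,k+1$ changes only row $k$. With $l_{kj}=\lambda^k_j-j$, the squared matrix element of $E_{k,k+1}$ that raises $l=l_{kj}$ is [13, Theorem 2.3]
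$$-\frac{\prod_s(l-l_{k+1,s})\prod_s(l+1-l_{k-1,s})}{\prod_{s\ne j}(l-l_{ks})(l+1-l_{ks})}.$$
If rows $k-1$ and $k+1$ have the same first entry, the first entry of row $k$ is frozen at that value, and the corresponding factors cancel. The same holds for last entries. Deleting such entries also leaves the weights unchanged.

Consequently each of $\sigma_3,\sigma_5,\dots,\sigma_{2r+1}$ has the diagonal element of $\sigma_3$ in (6.2). They change different rows, so
$$D_{pq}(\sigma_3\sigma_5\cdots\sigma_{2r+1})=(-1)^{rp}\,\delta_{pq}\binom{2p+1}p^{-r}.\tag{6.3}$$
Multiplying these permutations by a phase to bring them into $SU(n)$ only introduces a factor geometric in $p$.

**(v) Conclusion.** In $\mathcal F_A$, set to zero every variable whose gap vanishes identically on the family in (iv). The entries of each of the three values $p+q$, $q$, $0$ are connected by such gaps. So exactly this family survives, and the common top row forces $\Lambda'=\Lambda$.

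Let $t$ be the variable of the gap $a_{31}=p$ of $\Lambda$, and give generic values to the remaining variables. Up to rescaling $t$, the matrices $\sigma_2$ and $\sigma_3\sigma_5\cdots\sigma_{2r+1}$ give the series
$$\sum_p\frac{c_p}{p+1}\,t^p,\qquad\sum_pc_p\binom{2p+1}p^{-r}t^p,$$
with the same nonzero constants $c_p$. By (6.1), the ratio of their coefficients has $|K|=r$.

If both series were closed, Facts 1 and 2 would give $r\le0$. If both were elementary, they would give $r\le2$. Taking $r=1$ and $r=3$ proves B.

## 7. The number of integrations

**(i) Statement.** An *Euler representation of dimension $m$* is an identity
$$c(\Lambda',\Lambda)\,D^\lambda_{\Lambda'\Lambda}(A)=\int_\Gamma\omega\prod_iR_i^{\,e_i(\Lambda',\Lambda)}\tag{7.1}$$
valid for all patterns with $\lambda_n=0$ and all $A\in SU(n)$, where:

- the $c(\Lambda',\Lambda)$ are arbitrary nonzero constants;
- $\Gamma$ is a compact $m$-cycle in a smooth quasi-projective complex variety $X$ of dimension $m$;
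- the $m$-form $\omega$ and the finitely many functions $R_i$ depend rationally on $(x,A)\in X\times SL_n(\mathbb C)$ and are regular on $\Gamma\times SU(n)$;
- the $e_i$ are integer linear forms in the labels, nonnegative on patterns.

By Cauchy's formula, this includes taking Taylor coefficients of a rational function of $m$ variables that is regular at the origin for every $A$. Let $m(n)$ be the least possible $m$.

The coefficients of (4.4) have the form (7.1). Indeed $U(k)$ is a cycle of dimension $k^2$ in $GL_k(\mathbb C)$, Haar measure is given by a regular form, and $\bar u=(u^T)^{-1}$. So (4.5) proves the upper bound in C.

**(ii) The lower bound.** Suppose (7.1) holds. Take $\Lambda'=\Lambda=N\Lambda_0$, where $\Lambda_0$ has entries $\lambda^k_j=n+k-2j$, and put $c_N=c(\Lambda,\Lambda)$.

Let $\tau(z)=\mathrm{diag}(z^{n-1},z^{n-3},\dots,z^{1-n})$. Its eigenvalue $z^e$ on $v_\lambda$ occurs on no other weight vector, and $e$ is linear in $N$. Every $v\in V_\lambda$ satisfies $v=d_\lambda\int_{SU(n)}v(u)\,\bar uv_\lambda\,du$. Therefore
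$$\frac{|\langle\Lambda|v\rangle|^2}{d_\lambda^2}=\iint_{SU(n)^2}\oint v(u)\,\overline{v(u')}\;z^{-e}\,D^\lambda_{\Lambda\Lambda}\big(\bar u\,\tau(z)\,u'^T\big)\,\frac{dz}{2\pi iz}\,du\,du'.\tag{7.2}$$
Multiply by $c_N$, insert (7.1), and use (3.3) for two choices of $v$.

First take $v=v^-_\Lambda$, which is the $N$-th power of a fixed polynomial. Then
$$\tilde f_N=c_N\,\Pi(\Lambda)/d_\lambda^2$$
has the form $\int R^N\omega$ in dimension $m+2n^2-1$.

Next take $v=v^+_\Lambda$. It is the coefficient of $\prod s_{ki}^{a_{ki}}$ in $\prod_{k=2}^n(1+\sum_{i<k}s_{ki}E_{ki})\,v_\lambda$. So it is an integral of an $N$-th power over a torus of dimension $\binom n2$. Hence
$$f_N=c_N\,\Pi(\Lambda)^{-1}/d_\lambda^2$$
has the form $\int R^N\omega$ in dimension $m+2n^2-1+n(n-1)$.

The ratio $\tilde f_N/f_N=\Pi(N\Lambda_0)^2$ does not involve $c$. In $\Lambda_0$, entries of one row differ by even numbers, and entries of adjacent rows differ by odd numbers. By (6.1), only the denominator of (3.2) contributes to $K$, and
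$$K(\nu_k)=-\binom k2-\binom{k-1}2=-(k-1)^2 .$$
Facts 1 and 2 now give
$$2\sum_{k=2}^n(k-1)^2\le(m+2n^2)+(m+3n^2-n).$$
That is, $m\ge n^3/3-3n^2+2n/3$. This proves C.

## 8. Discussion

The generating function approach to Weyl's formula extends to every $SU(n)$, with Haar measure in the role of the auxiliary measure of [2]. The closed form stops at $SU(3)$. The obstruction is the binomial coefficient in (6.2), which no normalization can remove from one transposition without introducing it in another. For large $n$, Eq. (4.4) has the least possible number of integrations to leading order.

We have not decided whether an elementary form involving algebraic functions exists for $4\le n\le7$, and we have not determined the term of order $n^2$ in $m(n)$. Results B and C concern the Gelfand–Tsetlin basis and say nothing about other bases.

## Appendix: Proofs of Facts 1 and 2

**Fact 1.** Let $f=\sum R_ie^{Q_i}$. These terms and their algebraic conjugates span the solution space of a differential operator. Its coefficients are ratios of Wronskians, hence algebraic and single valued, hence rational.

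At $0$ or $\infty$, each term has the form $e^P\phi$, where $P$ is a polar part. The factor $\phi$ is a Laurent series in the closed case and a Puiseux series in the elementary case. These expansions span all formal solutions. So a formal solution without an exponential factor contains no logarithm, and in the closed case it has only integer exponents. This gives the bounds $0$ and $1$.

Now let $f_N=\int_\Gamma R^N\omega$ on a variety $X$. For small $t$,
$$f(t)=\int_\Gamma\frac{\omega}{1-tR},$$
so $f$ is killed by the Picard–Fuchs operator of this form on the family $X\setminus\{tR=1\}$. We use Deligne's version of the monodromy theorem [14, Theorem 14.3], as in [11]. It states that the Gauss–Manin connection on $H^m$ of a one-parameter family of smooth, possibly open, varieties has regular singularities, and that its local monodromies have Jordan blocks of size at most $m+1$. The formal solutions therefore have degree at most $m$ in $\log t$.

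**Fact 2.** We may assume that both indices are finite. Let $L$ be an operator realizing $\operatorname{ind}f$, and let $T$ be the shift $N\to N+1$.

The recurrence operators in $\mathbb C(N)[T,T^{-1}]$ that kill $f_N$ for large $N$ form a left ideal $\mathcal I$, which contains the recurrence associated with $L$. Since $f_N\neq0$, this ideal is proper. It is generated by an operator $\sum_{i=0}^sq_i(N)T^i$ with $s\ge1$ and $q_0q_s\ne0$.

Let recurrence operators act on sequences $(y_N)_{N\in\mathbb Z}$ in $\mathbb C((\varepsilon))$, with coefficients evaluated at $N+\frac12+\varepsilon$. Choose a nonzero sequence $y$ killed by the generator, and hence by all of $\mathcal I$.

For large $|N|$, the nonzero coefficients $q_i(N+\frac12+\varepsilon)$ are units of $\mathbb C[[\varepsilon]]$. So the least order in $\varepsilon$ among $s$ consecutive terms of $y$ takes constant values $o_+$ as $N\to+\infty$ and $o_-$ as $N\to-\infty$. The difference $o_+-o_-$ is the valuation growth of [12]. We claim that
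$$|o_+-o_-|\le\operatorname{ind}f.\tag{A.1}$$

Suppose $o_->o_+$, and rescale $y$ so that $o_-=0$. The series
$$Y=\sum_N\operatorname*{Res}_{\varepsilon=0}\big(y_N\,t^{N+1/2+\varepsilon}\big)$$
has no terms with $N\ll0$, so it lies in $t^{1/2}\mathbb C((t))[\log t]$. It satisfies $LY=0$, because the recurrence of $L$ kills $y$. Some $y_N$ has a pole of order $-o_+$, so $Y$ is nonzero and has degree at least $-o_+-1$ in $\log t$. This gives (A.1). If $o_+>o_-$, rescale so that $o_+=0$ and argue in the same way at $t=\infty$.

Finally, write $h_{N+1}/h_N=\rho(N)$. Define $H_0=1$ and $H_{N+1}=\rho(N+\frac12+\varepsilon)H_N$ for all $N\in\mathbb Z$. The substitution $T\mapsto\rho^{-1}T$ carries $\mathcal I$ onto the corresponding ideal for $\tilde f$. So the sequence $H_Ny_N$ is killed by that ideal, and its valuation growth is $o_+-o_-+K(h)$. Applying (A.1) to both $f$ and $\tilde f$ proves Fact 2.
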